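\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A linear Click-Clock theorem for knot projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Click-Clock theorem of Celoria and Yerolemou states that any two perfect admissible matchings on the Tait graph of a reduced knot diagram are related by finitely many click and clock moves. We prove that $28n+2$ moves suffice, where $n$ is the number of crossings. This has the right order for every reduced diagram, since some pair of matchings always needs at least $n/8$ moves. With clock moves alone, quadratically many can be necessary. We also remove both hypotheses of the theorem: on any connected link diagram, two perfect matchings are related exactly when their unmatched regions have the same colours, and then linearly many moves suffice.
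\end{abstract}

\maketitle

\section{Introduction}

A connected link diagram $D$ with $n$ crossings cuts the sphere into $n+2$ regions, which can be chequerboard coloured. If every crossing is assigned to a different incident region, two regions are left over; we call them the \emph{roots}. Such an assignment is a matching on the overlaid Tait graph $\Gamma(D)$. Following \cite{CY}, we call it \emph{perfect}, and \emph{admissible} if its roots have different colours. The matchings with two fixed adjacent roots are the Kauffman states. They correspond to spanning trees of the black graph \cite{K,KPW}, and Kauffman's Clock Theorem \cite{K,GL} says that they are all related by \emph{clock moves}.

Cohen \cite{C} observed that Kauffman states give discrete Morse functions (dMfs) on $S^2$. Building on this, Celoria and Yerolemou let the roots vary and introduced \emph{click path} and \emph{click loop} moves. Their Click-Clock theorem \cite{CY} states that, on a reduced knot diagram, the three moves connect all perfect admissible matchings. It gives no bound on the total number of moves.
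\bigskip

Our main result gives a linear bound, and applies to all perfect matchings on all connected diagrams.

\begin{theorem}[Linear Click-Clock]\label{thm:main}
Let $D$ be a connected link diagram with $n\ge1$ crossings. Two perfect matchings on $\Gamma(D)$ are related by click path, click loop and clock moves if and only if they have the same number of black roots. The number of moves needed is at most
\begin{enumerate}
\item $24n+2$ for two perfect dMfs, passing only through dMfs;
\item $28n+2$ for two admissible matchings;
\item $84n+29$ in the remaining cases.
\end{enumerate}
\end{theorem}

We do not determine the best constants. The order of growth, however, is correct for each individual reduced diagram.

\begin{theorem}\label{thm:lower}
If $D$ has $n$ crossings and is a connected sum of $p$ prime diagrams, there are two perfect dMfs such that every sequence of moves between them contains at least $(n-p)/4$ clock moves. If $D$ is reduced, this is at least $n/8$.
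\end{theorem}

Moving the roots is essential for the linear bound. In Example~\ref{ex:quadratic} we give two Kauffman states on a prime knot diagram with $3m$ crossings that are at least $2m(m-1)$ moves apart if click path moves are forbidden. On the other hand, click path moves are never needed to turn a perfect admissible matching into a dMf (Proposition~\ref{prop:loops}). This answers the question raised at the end of \cite[Sec.~6]{CY}.
\bigskip

The Clock Theorem has also been extended to tangles \cite{Z}, trinities \cite{HK}, knotoids \cite{GK} and diagrams on surfaces \cite{LM}. The planar theorem of Le and Mathews \cite{LM}, which rests on work of Propp \cite{P}, allows non-adjacent roots, with transpositions that may involve arbitrarily many crossings. The closest quantitative result is Cohen and Teicher's formula \cite{CT} for the height of the clock lattice. In all of these the unmatched regions stay fixed. We know of no earlier bound on the total length of a click-clock sequence.

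The main step in our proof concerns rooted spanning trees of a plane graph. We show that any two are related by linearly many \emph{turns}, each of which rotates the outgoing edge of one vertex by one position (Proposition~\ref{prop:turns}). We do this by building, from an ear decomposition and some random choices, one tree that is close to all the others.

\section{Diagrams, matchings and moves}\label{sec:diagrams}

Throughout, $D\subset S^2$ is a connected $4$-valent graph with $n\geq 1$ vertices, the \emph{crossings}, and $2n$ edges, the \emph{arcs}. The black graph $G_b$ has a vertex for each black region and an edge through each crossing. The white graph $G_w$ is its plane dual. We use the same letter for a crossing and for the edges through it. Overlaying $G_b$ and $G_w$ gives the bipartite graph $\Gamma(D)$ on regions and crossings. The four edges of $\Gamma(D)$ at a crossing are alternately black and white. There are $2n$ faces, one for each arc. We call them \emph{squares}; each has one black corner, one white corner and two corners at crossings.

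Let $x$ be a perfect matching, that is, a matching on $\Gamma(D)$ covering every crossing. A region matched with $c$ \emph{points along} the edge $c$. Let $H^b_x\subseteq G_b$ and $H^w_x\subseteq G_w$ be the spanning subgraphs formed by the crossings matched with black and white regions respectively. Every region except the roots points along exactly one edge. So each component of these graphs is either a tree pointing towards a root, or has no root and exactly one cycle, towards which everything else points. These cycles, viewed in $\Gamma(D)$, are the \emph{monochromatic loops} of $x$. They are pairwise disjoint.

The matching $x$ is a dMf exactly when it has no monochromatic loop \cite[Sec.~4]{CY}; the reader may take this as the definition. In that case $H_x^b$ and $H_x^w$ are dual spanning trees, and $x$ is determined by $H_x^b$ and the two roots.

\begin{definition}
A \emph{click loop move} reverses the pointers on a monochromatic loop. A \emph{click path move} transfers a root to another vertex of its tree, reversing the pointers on the path between them. A \emph{clock move} rotates the matched edges at two crossings by a right angle in the same direction, so that the two crossings exchange their regions.
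\end{definition}

Click moves preserve $H_x^b$ and $H_x^w$. Conversely, two matchings inducing the same subgraphs differ by at most one click move per component. Clock and click loop moves fix the roots, and no move changes their colours.

The diagram is \emph{prime} if no simple closed curve meets it transversally in two points and has crossings on both sides. The prime summands of $D$ correspond to the blocks of $G_b$, and $D$ is \emph{reduced} if none of them has just one crossing. In a prime diagram two regions share at most one arc. Hence two distinct crossings incident with the same black region and the same white region are joined by an arc, and a clock move takes place on the boundary of a single square.

\begin{remark}\label{rmk:wide}
Our clock move is Kauffman's original transposition \cite{K,LM}, which allows a connected summand to lie between the two crossings. The distinction plays no part in the proof in \cite{CY}, which works with $2$-connected $G_b$, that is, with prime diagrams. For general diagrams, moves on single squares are not enough. Let $G_b$ be a triangle with two pendant edges in each of its six corners. For admissible $x$, the graph $H_x^b$ omits exactly one edge $g$, and if $g$ is pendant then its leaf is the black root. A move on a square replaces $g$ by an edge next to it around a vertex. Since it fixes the roots, it cannot replace one pendant edge by another. So $g$ can never get from one side of the triangle to another.
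\end{remark}

\section{From matchings to discrete Morse functions}\label{sec:loops}

In this section we cancel monochromatic loops in pairs. Given $x$, direct the matched edges of $\Gamma(D)$ from regions to crossings, and the other edges from crossings to regions. All cycles below are simple. The directed cycles are the alternating ones. To \emph{flip} such a cycle is to exchange its matched and unmatched edges; this reverses its direction and fixes the roots.

A \emph{flow line} from a crossing $c$ starts with an unmatched edge at $c$ and then follows the pointers. It is a directed path of a single colour, which ends at a root or runs into a monochromatic loop. A crossing can be entered only from the region matched with it. Hence, if a flow line meets a directed cycle after leaving $c$, it first does so at a region.

The following count extends the one made for monochromatic loops in \cite[Sec.~4]{CY}.

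\begin{lemma}\label{lem:count}
Let $C$ be a directed cycle through $m$ crossings, bounding a disc $\Delta$ that contains $\rho$ roots. If $j$ edges run from crossings of $C$ into the interior of $\Delta$, then $2\rho=2+j-m$. In particular, every monochromatic loop separates the two roots.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ has $s$ squares and $i$ interior crossings. The vertices of $C$ are matched among themselves, so there are $i+\rho$ interior regions. The disc has $2s+m$ edges, and Euler's formula reads
\[
(2i+\rho+2m)-(2s+m)+s=1.
\]
Counting corners of squares at crossings gives $2s=4i+m+j$. Eliminating $s$ proves the formula. For a monochromatic loop $j=m$, so $\rho=1$.
\end{proof}

Next we adapt the familiar argument that splits an alternating cycle into faces (\emph{cf.}~\cite{P}).

\begin{lemma}\label{lem:disc}
If a directed cycle $C$ bounds a disc $\Delta$ with $s$ squares and no root, then $C$ can be flipped using at most $s$ clock moves.
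\end{lemma}

\begin{proof}
We use induction on $s$, with the notation of Lemma~\ref{lem:count}. If $j=0$, then $m=2$. At both crossings the two edges of $C$ are consecutive, and the corner between them lies in $\Delta$. So the flip is a clock move.

If $j>0$, take a flow line from a crossing $c$ of $C$ into $\Delta$. By Lemma~\ref{lem:count} there is no monochromatic loop in $\Delta$, so the flow line reaches $C$, at a region $u$. This chord splits $\Delta$ into two smaller discs. One of them is bounded by a directed cycle, made of the chord and the part of $C$ from $u$ to $c$. Once this cycle is flipped, the boundary of the other disc is directed. The two flips together flip $C$, and the inductive hypothesis applies to each.
\end{proof}

\begin{proposition}\label{prop:loops}
Every perfect matching can be transformed, by at most $2n$ clock and click loop moves, into one with at most one monochromatic loop. If the matching is admissible, the result is a dMf. Otherwise it has exactly one monochromatic loop, whose colour differs from that of the roots.
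\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count} the monochromatic loops are nested. List them as $\gamma_1,\dots,\gamma_k$, from one root to the other. From any crossing of $\gamma_i$, a flow line of the opposite colour leaves on each side. It cannot return to $\gamma_i$, so it reaches the next loop on that side, or the root if there is no further loop. Thus the colours alternate along the list, with the roots included at its ends. In particular, the matching is admissible exactly when $k$ is even.

Let $\gamma,\gamma'$ be consecutive loops, bounding an annulus $A$. In $A$, take a flow line from a crossing $c\in\gamma$ to a region $u'\in\gamma'$, and one from a crossing $c'\in\gamma'$ to a region $u\in\gamma$. They have different colours, so they are disjoint and cut $A$ into two discs. Let $\Delta$ be the one whose boundary contains the directed part of $\gamma'$ from $u'$ to $c'$. After a click loop move on $\gamma$, if necessary, $\partial\Delta$ is directed. Flip it using Lemma~\ref{lem:disc}.

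Only $c$ and $c'$ change the colour of the region they are matched with. The subgraph that contained $\gamma'$ loses the edge $c'$, which destroys $\gamma'$. It gains the edge $c$, which creates no cycle because its ends were separated by $\gamma$. The same holds for the other colour. So $\gamma$ and $\gamma'$ disappear, and the remaining loops are unchanged.

Do this for $(\gamma_1,\gamma_2),(\gamma_3,\gamma_4),\dots$. We use at most $\lfloor k/2\rfloor$ click loop moves, and at most one clock move for each square of $\lfloor k/2\rfloor$ disjoint annuli. The complement of these annuli has $\lfloor k/2\rfloor+1$ components, each containing a square. Hence the total is at most $2n$.
\end{proof}

\section{The linear Click-Clock theorem}\label{sec:main}

Let $G$ be a connected plane graph with a distinguished vertex $r$. In a spanning tree $T$, each vertex $v\neq r$ points along the first edge of its path to $r$.

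\begin{definition}
Suppose that $v$ points along $e$. Let $e'\ne e$ be next to $e$, in either direction, in the cyclic order at $v$ of the edges of the block containing $e$. If $T-e+e'$ is a spanning tree, we say that it is obtained from $T$ by a \emph{turn} at $v$.
\end{definition}

A turn changes only the pointer of $v$, and its inverse is a turn. Turns generalise the operations on trees in \cite{GL,P}, which must also respect a fixed root in the dual graph. The leaf spins of \cite{CY} are turns at leaves. Exchanges of two edges sharing a vertex and a face also appear in the study of Gray codes \cite{BM}.

Theorem~\ref{thm:main} rests on the next two statements.

\begin{lemma}\label{lem:realise}
Let $x$ be a perfect matching with $H_x^b$ connected. Suppose that a black region $v$ points along $e$, and that $e'\notin H^b_x$ is next to $e$ at $v$ within their common block. Then $v$ can be made to point along $e'$ by at most one click path move and one clock move, without changing any other black pointer.
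\end{lemma}

\begin{proof}
The edges $e,e'$ form a corner of a face of their block. The parts of $G_b$ inside this face are each attached at a single vertex, so on this side $e$ and $e'$ border the same white region $w$. Since $H_x^b$ is connected, $H_x^w$ is a forest. It contains $e'$. Move the root of the tree containing $e'$ to the end of $e'$ other than $w$. Now $w$ is matched with $e'$ and $v$ with $e$, and exchanging them is a clock move.
\end{proof}

\begin{proposition}\label{prop:turns}
Let $R$ be a subtree of $G$ containing $r$. Any two spanning trees containing $R$ are related by at most $12|E(G)|$ turns, all at vertices outside $R$.
\end{proposition}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The colours of the roots are invariant, so only the three bounds need proof.

(1) One click path move makes the two black roots equal, say to $r$. Apply Proposition~\ref{prop:turns} to $G_b$ with $R=\{r\}$, and carry out each turn by Lemma~\ref{lem:realise}. A last click path move corrects the white root. This takes at most $24n+2$ moves, and the black subgraph is always a spanning tree.

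(2) Apply Proposition~\ref{prop:loops} to both matchings, and then use (1).

(3) By symmetry we may assume that the roots are white. After at most $4n$ moves, both matchings have a single monochromatic loop, which is black. For such a matching, $H^b_x$ is connected with one cycle $Z$, and $H_x^w$ is an \emph{almost-tree}: a spanning tree of $G_w$ with one edge removed. By duality every almost-tree arises in this way. Its two components partition $V(G_w)$, and $Z$ consists of the crossings joining the two parts. We use two kinds of step between such matchings.

\emph{Step A. If the two almost-trees give the same partition, then $24n+3$ moves suffice.} The cycle $Z$ is the same for both. Choose an edge $g$ and a vertex $r$ of $Z$. Deleting $g$ from the two black subgraphs leaves spanning trees containing $R=Z-g$. Proposition~\ref{prop:turns} and Lemma~\ref{lem:realise} make the black subgraphs equal in at most $24n$ moves. At most three click moves finish the step.

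\emph{Step B. If the two almost-trees are $W-g$ and $W-g'$ for one spanning tree $W$, then $2n+5$ moves suffice.} We may assume that $g\neq g'$. Start from the matching inducing $W-g$, whose cycle $Z$ contains $g$. Move a root to the end of $g'$ that is farther from $g$ in $W$. A white flow line now leads from the crossing $g$ to the crossing $g'$. Continue from $g'$ by a black flow line until it meets $Z$. The resulting directed path cuts one of the discs bounded by $Z$ in two, and one of the pieces contains no root. After at most one click loop move the boundary of this piece is directed, and we flip it with at most $2n$ clock moves. Only $g$ and $g'$ change colour, so the white subgraph becomes $W-g'$. At most three click moves finish the step.

Now extend the two given almost-trees to spanning trees, and choose leaves $t$ and $t'$ of these. With one Step B at each end, we may assume that the almost-trees cut off $\{t\}$ and $\{t'\}$. If these partitions coincide, we conclude by Step A. Otherwise $t\ne t'$ and $G_w-\{t,t'\}$ has a component $K$. Every such component is adjacent to both $t$ and $t'$, because $G_w-t$ and $G_w-t'$ are connected.

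If $K$ is the only component, some spanning tree has both $t$ and $t'$ as leaves, and the steps A, B, A suffice. If there are others, then $G_w-t-K$ is connected and adjacent to both $t$ and $K$. So some spanning tree has one edge cutting off $\{t\}$ and another cutting off $K$. The same holds for $t'$, and the steps A, B, A, B, A suffice. The total is at most
\[
4n+3(24n+3)+4(2n+5)=84n+29. \qedhere
\]
\end{proof}

It remains to prove Proposition~\ref{prop:turns}. A spanning tree of $G$ is a choice of a spanning tree in each block $B$. Root $B$ at its vertex $r_B$ nearest to $r$. Then $(R\cap B)\cup\{r_B\}$ is a subtree of $B$, and turns in $B$ are turns in $G$. So it is enough to treat each block separately. Blocks with one edge need no turns. \emph{For the rest of this section, $G$ is a single block with at least two edges.}

The difficulty is that a pointer cannot be turned past another edge of the tree. By planarity, this is the only obstruction.

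\begin{lemma}\label{lem:sector}
Suppose that $v$ points along $e$ in $T$, and that $f\ne e$ is an edge at $v$ such that $T-e+f$ is a spanning tree. If one of the two sectors at $v$ between $e$ and $f$ has no edge of $T$ in its interior, then $T-e+f$ can be reached with one turn for each corner of that sector.
\end{lemma}

\begin{proof}
The cycle $Z$ of $T+f$ contains $e$ and $f$, and contains no proper descendant of $v$. All edges from $v$ to its children start on the side of $Z$ opposite to the sector. Hence all proper descendants of $v$ lie strictly on that side. An edge $g$ in the sector therefore does not end at a descendant of $v$, so $T-e+g$ is a spanning tree.
\end{proof}

By Whitney's theorem \cite{W}, $G$ has an \emph{ear decomposition} $P_1,\dots,P_h$. Here $P_1$ is a cycle through $r$, and each later $P_i$ is a path of new edges that meets $P_1\cup\dots\cup P_{i-1}$ exactly in its two distinct ends. We regard all vertices of $P_1$ except $r$ as interior. Every $v\neq r$ is then interior to exactly one ear, whose index is the \emph{level} of $v$; the level of $r$ is $0$. Apart from the two edges of its own ear, all edges at $v$ are end edges of later ears.

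Deleting one edge, the \emph{gap}, from each ear always leaves a spanning tree, which we call an \emph{ear tree}. In it, each $v\neq r$ points along its own ear, away from the gap. Call $P_i$ \emph{long} if $i\geq2$ and $P_i$ has an interior vertex. For each long ear $P$, fix an end $o(P)$ whose level is at most that of the other end.

For each $v\ne r$, choose one of the two sectors at $v$ bounded by the edges of its own ear. Call it $\sigma(v)$, and let $|\sigma(v)|$ be its number of corners. This is the sector through which $v$ will turn when the gap moves past it. The choice will be made in Lemma~\ref{lem:random}.

\begin{definition}
An end $a$ of a long ear $P$ is \emph{exposed} if $a\neq r$ and $P$ leaves $a$ through $\sigma(a)$. The ear is \emph{bad} if both ends are exposed. The \emph{anchor} of $P$ is $o(P)$ if $P$ is bad, and a chosen unexposed end otherwise. In an ear tree, $P$ is \emph{released} if its gap is the end edge at its anchor, and \emph{at rest} if its gap is the other end edge.
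\end{definition}

For a long ear $P$ with set of interior vertices $P^\circ$, define by downward induction on the index
\begin{equation}\label{eq:cost}
\ell(P)=\sum_{u\in P^\circ}|\sigma(u)|,\qquad
\kappa(P)=\ell(P)+2\sum_{\substack{Q\text{ bad}\\ o(Q)\in P^\circ}}\kappa(Q).
\end{equation}

\begin{lemma}\label{lem:release}
Let $P_i$ be long, and take an ear tree in which all long ears of index at least $i$ are at rest. Then $P_i$ can be released by at most $\kappa(P_i)$ turns, with every other gap ending where it began.
\end{lemma}

\begin{proof}
We use downward induction on $i$, and move the gap of $P_i$ past one interior vertex $u$ at a time.

First release the bad ears anchored at $u$, in increasing order of index. This order ensures that the inductive hypothesis applies to each. We claim that no edge of the tree is now interior to $\sigma(u)$. Such an edge would belong to a long ear $Q$ of index greater than $i$, with $u$ as an exposed end. If $Q$ is anchored at $u$, it is bad and has been released. If not, it is at rest. In both cases its edge at $u$ is its gap, which proves the claim.

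By Lemma~\ref{lem:sector}, we can move the gap of $P_i$ past $u$ with $|\sigma(u)|$ turns. Then we return the released ears to rest. To do so, run backwards the sequence that would release them with the gap of $P_i$ in its new position. Summing over $u$ gives \eqref{eq:cost}.
\end{proof}

The factor $2$ in \eqref{eq:cost} compounds along chains of bad ears. For a random choice of sectors, it is outweighed by a factor $1/4$ in probability.

\begin{lemma}\label{lem:random}
The sectors can be chosen so that $\sum_{P}\kappa(P)\le 2|E(G)|$, where the sum is over all long ears.
\end{lemma}

\begin{proof}
For a long ear $Q$, put $Q_0=Q$, and let $Q_{k+1}$ be the long ear having $o(Q_k)$ as an interior vertex, for as long as there is one. This sequence does not depend on the sectors. Expanding \eqref{eq:cost} gives
\[
\sum_P\kappa(P)=\sum_Q\ \sum_{k:\ Q_k\text{ exists}}2^k\,\ell(Q)\,\mathbf 1[Q_0,\dots,Q_{k-1}\text{ are bad}].
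\]
For $j<k$, both ends of $Q_j$ have level less than the index of $Q_j$ and, by the choice of $o(Q_j)$, at least the index of $Q_{j+1}$. So the ends of $Q_0,\dots,Q_{k-1}$ are $2k$ distinct vertices, none of them interior to $Q$.

Choose the sectors uniformly and independently. The event in brackets has probability at most $4^{-k}$, and is independent of $\ell(Q)$. Since $\mathbb E|\sigma(u)|=\deg(u)/2$, we obtain
\[
\mathbb E\sum_P\kappa(P)\le\Big(\sum_{k\ge0}2^{-k}\Big)\sum_{u}\frac{\deg u}{2}=2|E(G)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:turns}]
Choose sectors as in Lemma~\ref{lem:random}, and let $U_0$ be an ear tree with all long ears at rest. Let $T$ be any spanning tree containing $R$.

For a subtree $S$ with $R\subseteq S\subseteq T$ and a spanning tree $U$, define $U^S$ by letting the vertices of $S$ point as in $T$ and all other vertices point as in $U$. From any vertex the pointers lead into $S$ and then to $r$, so $U^S$ is a spanning tree. A turn of $U$ at a vertex of $S$ leaves $U^S$ unchanged, and a turn at any other vertex induces a turn of $U^S$. The tree $U_0^R$ does not depend on $T$. It therefore suffices to get from $U_0^R$ to $U_0^T=T$ with at most $6|E(G)|$ turns outside $R$.

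We enlarge $S$ one vertex at a time. Let $v\notin S$ point in $T$ along an edge $f$ into $S$, and put $S'=S+f$. Let $b(v)$ be the sum of $\kappa(P)$ over the long ears anchored at $v$. Starting from $U_0$, release all these ears in increasing order of index. By Lemma~\ref{lem:release} this takes at most $b(v)$ turns. In the resulting tree $U$, every edge at $v$ belongs to the ear of $v$. The induced turns lead from $U_0^S$ to $U^S$.

No vertex of $S$ points to $v$ in $U^S$, so $v$ has degree at most two there as well. Suppose that it points along $e$. If $e\neq f$, then $U^{S'}=U^S-e+f$, and one of the sectors between $e$ and $f$ has no edge of $U^S$ in its interior. By Lemma~\ref{lem:sector} we reach $U^{S'}$ with at most $\deg v$ turns. Finally, reversing the sequence from $U_0$ to $U$ induces at most $b(v)$ turns from $U^{S'}$ to $U_0^{S'}$.

All these turns are outside $R$. Each long ear has one anchor, so their total number is at most
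\[
\sum_v\big(2b(v)+\deg v\big)\le 4|E(G)|+2|E(G)|.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that a linear number of moves is necessary, and then look at what happens when the roots are fixed.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call an integer function $\phi$ on the crossings \emph{Lipschitz} if $|\phi(c)-\phi(c')|\le1$ whenever $c$ and $c'$ are incident with a common black region and a common white region. Write $\phi(H)$ for the sum of $\phi$ over the edges of $H$. Click moves preserve $\phi(H_x^b)$, and a clock move changes it by at most $1$. So it suffices to find a Lipschitz $\phi$ and spanning trees $T,T'$ of $G_b$ with $\phi(T')-\phi(T)\ge(n-p)/4$.

Suppose first that $D$ is prime. Let $\phi$ be the distance in $D$ from a fixed crossing. It is Lipschitz by the observation before Remark~\ref{rmk:wide}. Let $S_i=\{c:\phi(c)\leq i\}$, and let $b_i$ and $w_i$ count the black and white regions incident with $S_i$. As $S_i$ is connected in $D$, it is the edge set of a connected subgraph in both $G_b$ and $G_w$. Extending trees successively, we find a spanning tree $T$ of $G_b$ with $b_i-1$ edges in $S_i$ for every $i$. Likewise $G_w$ has a spanning tree with $w_i-1$ edges in every $S_i$; let $T'$ be its dual. Since $T$ and $T'$ have the same size,
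\begin{equation}\label{eq:width}
\phi(T')-\phi(T)=\sum_{i\ge0}\big(|T\cap S_i|-|T'\cap S_i|\big)=\sum_{i\geq0}\big(b_i+w_i-|S_i|-2\big).
\end{equation}

Let $K$ be a component of $D-S_i$, with $|K|$ crossings, joined to $S_i$ by $a_K$ arcs. The number $a_K$ is even and positive. Both $K$ and its complement are connected, so primality gives $a_K\geq4$. The plane graph $K$ has $2|K|-a_K/2$ edges, hence $|K|+2-a_K/2$ faces, one of which contains $S_i$. Every region not incident with $S_i$ is one of the remaining faces of some $K$. Therefore
\[
b_i+w_i\ \ge\ n+2-\sum_K\Big(|K|+1-\frac{a_K}2\Big)\ \ge\ |S_i|+2+\sum_K\frac{a_K}4 .
\]
Since $\sum_Ka_K\ge|S_{i+1}\setminus S_i|$, the sum \eqref{eq:width} is at least $(n-1)/4$.

Now suppose that $D=D_1\#D_2$, split along a curve through the regions $u$ and $w$. By induction we have a function and a pair of trees for each summand. Add constants to the two functions so that both take values in $\{0,1\}$ on the crossings incident with both $u$ and $w$. No other region meets both summands, so together they form a Lipschitz function on $D$. The unions of the trees are spanning trees of $G_b$, and the differences add.

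Finally, if $D$ is reduced then each prime summand has at least two crossings, so $p\le n/2$.
\end{proof}

Click path moves are not needed to connect admissible matchings with the same roots. For dMfs this is stated in \cite[Sec.~6]{CY}; see also \cite{LM}. We include a proof because the example below uses it.

\begin{proposition}\label{prop:fixed}
Two perfect admissible matchings with the same roots are related by clock and click loop moves.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:loops} we may assume that they are dMfs, with black trees $U$ and $T$. Passing through the trees $U^S$ of Section~\ref{sec:main}, we may also assume that they differ only in the pointer of one vertex $v$, which is $e$ in $U$ and $f$ in $T$.

Let $Z$ be the cycle of $U+f$. In the first matching, take the white flow line from the crossing $e$ into the side of $Z$ not containing the white root. It must leave this side through $f$. Together with the two half-edges at $v$, it forms a directed cycle $C$, and flipping $C$ gives the second matching. Let $\Delta$ be the disc bounded by $C$ on that side of $Z$. The path in $U$ from the other end of $e$ to the black root starts outside $\Delta$ and avoids $C$. So $\Delta$ contains neither root, and Lemma~\ref{lem:disc} applies.
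\end{proof}

\begin{example}\label{ex:quadratic}
For $m\ge2$, let $G_b$ have vertices $v_0,\dots,v_m$. Join $v_{i-1}$ to $v_i$ by two edges $e_i,f_i$, forming a cycle $Z_i$, with $Z_{i+1}$ drawn inside $Z_i$. Label them so that, at $v_i$, the inside of $Z_i$ runs clockwise from $e_i$ to $f_i$. For $1\le i<m$, add an edge $v_{i-1}v_{i+1}$ between $Z_i$ and $Z_{i+1}$. Finally add a third edge $v_{m-1}v_m$ inside $Z_m$.

This graph is $2$-connected and has $3m$ edges. Discarding all the $e_i$ and $f_i$ leaves a spanning path, so the number of spanning trees is odd. Hence $D$ is a prime knot diagram. Take $v_0$ and the outer face as roots. They are adjacent, so by Lemma~\ref{lem:count} no matching with these roots has a monochromatic loop. Without click path moves, only clock moves are available.

Let $x_i$ be the Kauffman state with black tree $\{f_1,\dots,f_i,e_{i+1},\dots,e_m\}$. By the preceding proof, $x_i$ is obtained from $x_{i-1}$ by flipping the boundary of a disc $\Delta_i$ without roots. Each $\Delta_i$ lies to the right of its directed boundary. It contains $v_{i+1},\dots,v_m$ in its interior, since the path $e_{i+1},\dots,e_m$ enters it at $v_i$ and does not meet its boundary again. These vertices have degree at least $4$, so $\Delta_i$ has at least $4(m-i)$ squares.

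View matchings as $1$-chains, with edges oriented from regions to crossings. For a suitable orientation of $S^2$ we have $x_0-x_m=\partial\sum_i\Delta_i$. A sequence of $N$ clock moves also expresses $x_0-x_m$ as the boundary of a signed sum of $N$ squares. These two $2$-chains differ by a constant. Both vanish on the squares at the roots, so they are equal. Hence
\[
N\ge\sum_{i=1}^m4(m-i)=2m(m-1).
\]
With click path moves allowed, Theorem~\ref{thm:main} connects the same two states in at most $72m+2$ moves.
\end{example}

\end{document}
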